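\documentclass[10pt,twoside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Higher order unknotting numbers via braid commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meilhan, Ogita and Yasuhara proved that a knot with trivial finite type invariants of degree $\le k$ shares its invariants, up to any given degree, with a knot that can be untied by at most $k!$ $C_k$-moves.
We give a short proof which uses no clasper calculus: the knot is obtained by conjugating a fixed list of pure braids.
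For $k\ge 2$ the proof gives the bound $2(k-1)!$.
\end{abstract}

\maketitle

\section{Introduction}

The unknotting number is hard to compute, and one might hope to estimate it by finite type invariants.
Ohyama, Taniyama and Yamada \cite{OTY,O} showed that this cannot be done in any bounded degree: the invariants of an arbitrary knot, up to that degree, are also those of a knot with unknotting number one.
A counterpart for the $\Delta$-move is due to H.~Yamada \cite{Y}; see also \cite{OY}, which treats the clasp-pass move as well.

Crossing changes and $\Delta$-moves are the cases $k=1,2$ of Habiro's $C_k$-moves.
Let $u_k(J)$ denote the least number of $C_k$-moves that untie a knot $J$.
We write $K\sim_n K'$ if $v(K)=v(K')$ for every finite type invariant $v$ of degree $\le n$, with values in any abelian group.
Meilhan, Ogita and Yasuhara recently dealt with all orders at once.

\begin{thm}[{\cite[Thm.~1]{MOY}}]\label{thm:MOY}
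Let $n>k\ge 1$, and let $K$ be a knot with $K\sim_k \mathrm{unknot}$.
Then $K\sim_n J$ for some knot $J$ with $u_k(J)\le k!$.
\end{thm}

This note gives a simpler proof of Theorem \ref{thm:MOY}. The results of \cite{MOY} on links and ribbon $2$-knots are not considered here.

\subsection{The result}

We prove the relative form of the theorem, stated in \cite[Rem.~1.3]{MOY}, with a bound that is smaller as soon as $k\ge 3$.

\begin{thmintro}\label{thm:main}
Let $n>k\ge 1$, and let $K$ and $M$ be knots with $K\sim_k M$.
Then $K\sim_n J$ for some knot $J$ which is obtained from $M$ by at most $2(k-1)!$ $C_k$-moves if $k\ge 2$, and by at most one crossing change if $k=1$.
\end{thmintro}

Since $2(k-1)!\le k!$ for $k\ge 2$, Theorem \ref{thm:MOY} follows by taking $M$ to be the unknot. We do not claim that the bound is optimal.

\subsection{The method, and earlier work}

We keep the plan of \cite{OTY,MOY}: set aside a fixed supply of $C_k$-moves, and use it to correct the invariants one degree at a time.
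The difficulty is to make the corrections without increasing the number of moves.
In \cite{MOY} this is done by sliding tree claspers into a special position and applying a refinement of Habiro's zip construction, in two versions \cite[Lem.~2.11, Rem.~2.12 and App.~A]{MOY}. A related clasper argument, for crossing changes on links, appears in \cite{BDMV}.

Here each move of the supply is a pure braid $T$, and that step is replaced by the identity
\[ d^{-1}Td=T\,[T,d]. \]
The left-hand side is still a single $C_k$-move, while the right-hand side carries a correction of higher degree. Two short bracket computations (Lemma \ref{lem:lie}) show that $(k-1)!$ braids $T$ produce every correction that is needed.
Apart from standard facts on braids, commutators and chord diagrams, the only result we quote is the Goussarov--Habiro theorem, which is also used in \cite{MOY} and says nothing about the number of moves.

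The study of finite type invariants through the lower central series of pure braid groups is due to Stanford \cite{S96,S98}.
Lemmas \ref{lem:braid} and \ref{lem:change} below are known, and are proved for completeness. The braid form of the $C_m$-move is in \cite[(0.6)]{S98} and \cite{A}, and its effect on invariants of degree $m$ is computed in \cite{OT,A}.
Absorbing error terms into conjugating elements is a classical device for nilpotent groups, see \cite[\S 1.2]{Segal}. Bosman, Davis, Martin, Otto and Vance \cite{BDMOV} use commutators in a similar way to count crossing changes and $\Delta$-moves up to link-homotopy.

\medskip
\noindent\textbf{AI Statement.} This note was written by an AI system.

\section{Preliminaries: a commutator toolbox}\label{sec:prelim}

In a group we set $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$, so that $g^h=g[g,h]$.
Iterated brackets are left-normed: $[x,y,z]=[[x,y],z]$.

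Braids are read from top to bottom, and their strands are numbered $0,1,2,\ldots$
The generator $\sigma_j$ exchanges strands $j-1$ and $j$, and $A_j=\sigma_j^2$.
We denote by $P$ the pure braid group on a given number of strands, and by $P=\gamma_1\supset\gamma_2\supset\cdots$ its lower central series. Set
\[ \beta_m=[A_1,A_2,\ldots,A_m]\in\gamma_m . \]
If an oriented knot $L$ meets a ball $D^2\times[0,1]$ in a trivial braid, with strands oriented arbitrarily, then $L_g$ denotes the knot obtained by \emph{inserting} the pure braid $g$ in this ball.

\subsection{$C_m$-moves as braids}

A local move is a pair of unoriented tangles in a ball, with the same endpoints. Each tangle is taken up to isotopy relative to the boundary, and the pair is taken up to orientation-preserving homeomorphism of the ball. Moves are applied in either direction.

\begin{defi}
The \emph{hook} is the tangle in a tube $D^2\times[0,1]$ made of two arcs that clasp once, one with its endpoints on the top disk and the other with its endpoints on the bottom disk.
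Let $E_1$ be the core of the tube, and let $E_{m+1}$ be the hook with one arc replaced by a thin tube containing $E_m$.
A \emph{$C_m$-move} is a crossing change between a strand and a tube containing $E_m$.
\end{defi}

The signs of the clasps and the twisting of the tubes do not matter, since twists can be pushed out to the boundary of the ball.
This is the move counted in \cite{MOY}, namely surgery along a simple linear $C_m$-tree. It is called one-branched in \cite{TY}.

\begin{thm}[Goussarov--Habiro \cite{G,H}; in this form {\cite[Thm.~1.7, Cor.~2.3]{TY}}]\label{thm:GH}
Two knots $K$ and $K'$ are related by a finite sequence of $C_m$-moves if and only if $K\sim_{m-1}K'$.
\end{thm}

\begin{lem}[Braid form]\label{lem:braid}
The $C_m$-move is the local move $(1,\beta_m)$ on $m+1$ strands. Hence a $C_m$-move on a knot is the same thing as an insertion of $\beta_m^{\pm1}$.
\end{lem}

\begin{proof}
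Set $W_0=1$, $W_1=A_1$ and $W_{m+1}=A_{m+1}^{-1}W_mA_{m+1}$ for $m\ge1$.
We claim that the $C_m$-move is the pair $(W_{m-1},W_m)$ of braids on strands $0,\ldots,m$. Here strand $m$ is the one that crosses the tube, and before the move it is split from the tube by the vertical disk $\Delta$ between strands $m-1$ and $m$.

For $m=1$ this is the crossing change $(1,\sigma_1^2)$. Assume the claim for $m$.
After the move, strand $m$ clasps the tube containing $E_m$ once. So $W_m$ is a copy of $E_{m+1}$, whose tube is the whole ball and has meridian $\partial\Delta$.
To perform the $C_{m+1}$-move, add a vertical strand $m+1$ on the right and band it to this meridian.
The top side of the rectangle $\partial\Delta$ passes to the left of strand $m$ above $W_m$, and the bottom side does so in the opposite direction below $W_m$.
Thus the new strand circles strand $m$ once above $W_m$, and once in the opposite direction below it.
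The two possible signs correspond to running the band in front of or behind strand $m$, and one of them gives $W_{m+1}$. This proves the claim.

Since $W_{m-1}$ commutes with $A_{m+1}$, we have $[W_{m-1}^{-1}W_m,A_{m+1}]=W_m^{-1}W_{m+1}$. By induction, $\beta_m=W_{m-1}^{-1}W_m$.
Stacking a braid on top of a tangle is realized by a homeomorphism of the ball, so $(W_{m-1},W_m)$ and $(1,\beta_m)$ are the same move.
\end{proof}

\subsection{Braids and finite type invariants}

Let $v$ be an invariant of degree $\le m$. Recall that its value on a singular knot with $m$ double points depends only on the chord diagram.

Given a cyclic order $\omega$ on $\{0,\ldots,m\}$ and $\eps\in\{\pm1\}^{m-1}$, define a chord diagram $D(\omega,\eps)$ as follows.
Place disjoint arcs labeled $0,\ldots,m$ on an oriented circle in the order $\omega$, and let the $j$th chord join arcs $j-1$ and $j$.
On arc $j$, for $0<j<m$, the $j$th chord comes before the $(j+1)$st if and only if $\eps_j=1$. Set
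\[ v(\omega)=\sum_{\eps}\eps_1\cdots\eps_{m-1}\,v\bigl(D(\omega,\eps)\bigr). \]

\begin{lem}[Insertion]\label{lem:change}
Let $L$ be a knot meeting a ball in a trivial braid.
\begin{enumerate}
\item If $g\equiv g'$ modulo $\gamma_{m+1}$, then $L_g\sim_m L_{g'}$.
\item Suppose that the strands are $0,\ldots,m$, and that $L$ meets them in the cyclic order $\omega$. Let $o_j=1$ if strand $j$ points downwards, and $o_j=-1$ otherwise. Then, for $e=\pm1$ and every $v$ of degree $\le m$,
\[ v(L_{\beta_m^{e}})-v(L)=e\,o_0o_1\cdots o_m\,v(\omega). \]
\end{enumerate}
\end{lem}

\begin{proof}
Extend $g\mapsto v(L_g)$ linearly to $\Z P$.
The augmentation ideal $I$ is spanned by differences of pure braids related by one crossing change, so this map vanishes on $I^{m+1}$.
The identity
\[ [g,h]-1=g^{-1}h^{-1}\bigl((g-1)(h-1)-(h-1)(g-1)\bigr) \]
shows by induction that $g-1\in I^{m+1}$ for $g\in\gamma_{m+1}$, which gives (1).
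It also shows that
\[ \beta_m^e-1\equiv e\,[a_1,\ldots,a_m] \pmod{I^{m+1}}, \]
where $a_j=A_j-1$ and the brackets are ring commutators.

Expand the right-hand side. There is one monomial for each $\eps\in\{\pm1\}^{m-1}$, with coefficient $e\,\eps_1\cdots\eps_{m-1}$, and in it $a_j$ lies above $a_{j+1}$ exactly when $\eps_j=1$.
Now $a_j=\sigma_j(\sigma_j-\sigma_j^{-1})$ is $o_{j-1}o_j$ times a double point between strands $j-1$ and $j$.
So this monomial evaluates to $o_0o_m\,v(D(\omega,\eps'))$, where $\eps'_j=o_j\eps_j$.
Summing over $\eps'$ gives (2).
\end{proof}

\subsection{The graded Lie ring}

The group commutator makes $\bigoplus_m\gamma_m/\gamma_{m+1}$ a graded Lie ring \cite[Ch.~5]{MKS}. We write $\ov g$ for the class of $g\in\gamma_m$ in degree $m$.
Let $t_{ij}=t_{ji}\in\gamma_1/\gamma_2$ be the class of a full twist between strands $i$ and $j$.
Conjugation by a braid induces an automorphism of the Lie ring which permutes the indices of the $t_{ij}$.
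Since $A_1$ commutes with $A_3$ and with $\sigma_2A_1\sigma_2$, we obtain the usual relations
\begin{equation}\label{eq:rel}
[t_{ij},t_{pq}]=0,\qquad [t_{ij},t_{ip}+t_{jp}]=0\qquad (i,j,p,q\text{ distinct}).
\end{equation}

For a sequence $\ii=(i_0,\ldots,i_m)$ of distinct strands, choose a braid $b$ joining top position $j$ to bottom position $i_j$ for $0\le j\le m$, and set $\beta(\ii)=b^{-1}\beta_m b$. The class of $\beta(\ii)$ is
\[ \theta(\ii)=[t_{i_0i_1},t_{i_1i_2},\ldots,t_{i_{m-1}i_m}]. \]

\begin{lem}[Brackets]\label{lem:lie}
\leavevmode
\begin{enumerate}
\item For $0<k<m$ we have $\theta(i_0,\ldots,i_m)=[\theta(i_0,\ldots,i_k),\theta(i_k,\ldots,i_m)]$.
\item Let $S$ be a set of $k$ nonzero strands, and let $a\in S$. Every $\theta(i_0,\ldots,i_{k-1},0)$ with $\{i_0,\ldots,i_{k-1}\}=S$ is an integer combination of the $(k-1)!$ such elements with $i_0=a$.
\end{enumerate}
\end{lem}

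\begin{proof}
(1) For $m=k+1$ this is the definition. For $m>k+1$, the last entry $t_{i_{m-1}i_m}$ commutes with $\theta(i_0,\ldots,i_k)$ by \eqref{eq:rel}, so the formula follows by induction on $m$ from the Jacobi identity.

(2) Put $x_i=t_{0i}$. By \eqref{eq:rel}, the derivation $[t_{i_0i_1},\cdot\,]$ sends $x_{i_1}$ to $-[x_{i_0},x_{i_1}]$ and kills $x_{i_2},\ldots,x_{i_{k-1}}$.
By (1), it sends $\theta(i_1,\ldots,i_{k-1},0)$ to $\theta(i_0,\ldots,i_{k-1},0)$. Induction on $k$ therefore gives
\[ \theta(i_0,\ldots,i_{k-1},0)=(-1)^{k-1}[x_{i_0},\ldots,x_{i_{k-1}}]. \]
By antisymmetry, this bracket equals $\pm[x_a,w_1,\ldots,w_l]$, where the $w_j$ are brackets in the other letters.
Repeated use of $[y,[w,w']]=[y,w,w']-[y,w',w]$ turns it into a combination of left-normed brackets that start with $x_a$ and contain each letter once.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

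Let $N=(k+1)n$, and let $P$ be the pure braid group on strands $0,\ldots,N-1$.
Choose a ball which meets $M$ in the trivial $N$-strand braid, with all strands pointing downwards and met along $M$ in the order $0,1,\ldots,N-1$.
Such a ball is found by viewing $M$ as its connected sum with the closure of $\sigma_{N-1}\cdots\sigma_1$, which is unknotted.

Let $r=(k-1)!$, and let $T_1,\ldots,T_r\in\gamma_k$ be the braids $\beta(i_0,\ldots,i_{k-1},0)$ with $\{i_0,\ldots,i_{k-1}\}=\{n,2n,\ldots,kn\}$ and $i_0=n$.
Set $z=(T_1\cdots T_r)^{-1}$ if $k\ge2$, and $z=1$ if $k=1$.
We show by induction on $m=k,\ldots,n$ that there are $c_1,\ldots,c_r\in P$ such that
\begin{equation}\label{eq:ind}
K\sim_m M_p,\qquad\text{where}\quad p=T_1^{c_1}\cdots T_r^{c_r}\,z .
\end{equation}
The case $m=n$ proves the theorem, with $J=M_p$.
Indeed, $p$ is a product of $2r$ conjugates of $\beta_k^{\pm1}$ (of just one if $k=1$), and deleting such a factor is a $C_k$-move by Lemma \ref{lem:braid}.

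For $m=k$, take all $c_s=1$. If $k\ge2$, then $M_p=M\sim_kK$. If $k=1$ there is nothing to check, since knot invariants of degree $\le1$ are constant.
Now let $k<m\le n$, and assume that $K\sim_{m-1}M_p$ with $p$ as in \eqref{eq:ind}.

\medskip
\emph{The correction.}
By Theorem \ref{thm:GH}, $K$ is obtained from $M_p$ by $C_m$-moves. By Lemmas \ref{lem:braid} and \ref{lem:change}(2), there are signs $e_l$ and cyclic orders $\omega_l$ such that
\[ v(K)-v(M_p)=\sum_l e_l\,v(\omega_l)\qquad\text{for all $v$ of degree $\le m$.} \]
Each $\omega_l$ is the cyclic order of a sequence $\ii_l=(i_0,\ldots,i_m)$ of distinct strands with
\begin{equation}\label{eq:adapted}
i_k=0\qquad\text{and}\qquad\{i_0,\ldots,i_{k-1}\}=\{n,2n,\ldots,kn\}.
\end{equation}
To see this, read $\omega_l$ starting from the label $k$, and assign the strands $0,n,\ldots,kn$ to the labels $\le k$ in the order in which they occur. The other $m-k$ labels fit in the gaps, since each of these $k+1$ strands is followed by $n-1\ge m-k$ unused ones.

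Set $u=\prod_l\beta(\ii_l)^{e_l}\in\gamma_m$. Passing from $M_p$ to $M_{up}$ amounts to inserting, for each $l$ in turn, the braid $\beta_m^{e_l}$ on downward strands met in the order $\omega_l$.
Lemma \ref{lem:change}(2) thus gives $K\sim_mM_{up}$.

\medskip
\emph{The absorption.}
By \eqref{eq:adapted} and Lemma \ref{lem:lie}, each $\theta(\ii_l)$ is a sum of brackets $[\ov{T_s},y]$ with $y$ of degree $m-k$. By bilinearity, there are $d_1,\ldots,d_r\in\gamma_{m-k}$ such that
\[ \ov u=\sum_{s=1}^r\,[\ov{T_s},\ov{d_s}]. \]
Let $p'$ be obtained from $p$ by replacing each $c_s$ with $c_sd_s$. We have
\[ T_s^{c_sd_s}=T_s^{c_s}\,[T_s^{c_s},d_s]. \]
The last commutator lies in $\gamma_m$, so it is central modulo $\gamma_{m+1}$. Its class is $[\ov{T_s},\ov{d_s}]$, because $T_s^{c_s}\equiv T_s$ modulo $\gamma_{k+1}$.
Hence $p'\equiv up$ modulo $\gamma_{m+1}$, and Lemma \ref{lem:change}(1) gives $M_{p'}\sim_mM_{up}\sim_mK$.
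This establishes \eqref{eq:ind} in degree $m$, and the theorem follows. \qed

\begin{rem}
For $k=1$ and $k=2$ there is only one braid $T=T_1$.
The knot $J$ is then obtained from $M$ by inserting a single conjugate $c^{-1}Tc$ of a full twist, or a single commutator $c^{-1}TcT^{-1}$ with $T$ a conjugate of $[\sigma_1^2,\sigma_2^2]$, respectively.
\end{rem}

\end{document}
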